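\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\spa}{\operatorname{sp}}

\begin{document}
\title{Detecting Anomalous Activity on Every Network with\\ the Cut Hierarchy Scan Statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A signal on the $p$ vertices of a weighted graph is observed in Gaussian noise. We must decide whether it is constant or differs across some cut of sparsity at most $\rho$. Sharpnack, Rinaldo and Singh gave a sufficient signal-to-noise ratio (SNR) in terms of the Laplacian spectrum, and left open whether a polynomial-time test can reach the critical SNR on every graph. We construct a polynomial-time test, with no knowledge of $\rho$, that comes within a polylogarithmic factor of the critical SNR on every graph once $\rho$ is slightly inflated. The inflation is $1+\epsilon$ for general graph-structured signals and polylogarithmic for piecewise constant ones. Some inflation is necessary: under the randomized exponential time hypothesis, every polynomial-time test needs an SNR of order $p^{1/4}$ on some graphs whose critical SNR is of order one. Without a limit on computation, we show that the second moment lower bound is tight up to a factor $\sqrt2$, which improves a recent factor $2$ and is optimal. Finally, we find the exact rates for binary trees, the torus and Kronecker graphs.
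\end{abstract}

\section{Introduction}

An outbreak, a contaminant or an intrusion tends to affect a well-connected part of a network. Knowing the network should therefore let us detect activity that is too faint to be seen at any one vertex. This paper asks how faint the activity can be on a given graph, and how much of that sensitivity is available in polynomial time.

We work in the model of Sharpnack, Rinaldo and Singh \cite{SRS}, in which the active cluster has cut sparsity at most $\rho$. Let $0=\lambda_1<\lambda_2\le\dots\le\lambda_p$ be the Laplacian eigenvalues. Their main theorem shows that the graph Fourier scan statistic (GFSS) succeeds when the SNR is much larger than
\begin{equation}\label{eq:gfss}
\Big(\sum_{j=2}^p\min\{1,\rho^2/\lambda_j^2\}\Big)^{1/4}.
\end{equation}
This can exceed the critical SNR by a power of $p$, even on the torus. The reason is that the spectrum does not distinguish indicators of sparse cuts from other smooth vectors, which may be far more numerous.

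\subsection{Cut Hierarchy Scan Statistic}

We replace the eigenvectors by the sets of a hierarchical decomposition that approximates every cut. These sets are sorted by size and by boundary weight, and the cut hierarchy scan statistic (CHSS) is the largest of the resulting $\chi^2$ statistics. The analysis rests on the fact that the same sets also yield lower bounds. If the test has to spread its power over many disjoint sets, then an adversary can hide a signal among them.

\subsection{Related Work}

Detection of structured clusters was studied for particular graphs and classes in \cite{ABDL,ACD}. For general graphs, the spectral scan statistic \cite{SSS} and the GFSS have spectral guarantees. Spanning tree wavelets \cite{SKS1} and the Lov\'asz extended scan statistic \cite{SKS2} treat clusters of bounded cut size and have guarantees in terms of effective resistances. These tests were shown to be nearly optimal only on special graphs. Our test is closest to \cite{SKS1}, with the spanning tree replaced by a decomposition of the kind introduced by R\"acke \cite{R02,RS14}.

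Lower bounds usually come from the second moment method \cite{IS}. Abdalla, Paouris and Vershynin \cite{APV} proved that it is tight up to constants for sets of directions satisfying a regularity condition. Zheng and Wang \cite[Theorem 2 and Corollary 3]{ZW} removed that condition. They showed, for any compact set of means, that if the smallest second moment diverges then detection is possible at twice the signal strength. The variational description of the critical SNR up to constants is thus due to them. It optimizes over priors on all clusters, and gives neither an efficient test nor a formula in terms of the graph. Computational gaps for planted subgraph classes are studied in \cite{CPR}.

\subsection{Contributions}

(1) Our main result, Theorem \ref{thm:main}, gives one efficient test that is nearly optimal on every graph and for every $\rho$. It also replaces the eigenvalues in \eqref{eq:gfss} by multiway expansion constants.
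(2) Theorem \ref{thm:hard} answers the question in \cite[Section 4.1]{SRS} negatively, with the largest possible gap.
(3) Theorem \ref{thm:sqrt2} lowers the factor $2$ of \cite{ZW} to the optimal $\sqrt2$.
(4) We close the gaps between the upper and lower bounds in the three graph models of \cite{SRS}. On the torus, the two alternatives considered there turn out to have different critical SNRs.

\section{Problem Setup}

Let $G$ be a connected graph on $V=\{1,\dots,p\}$ with weights $W_{ij}\ge0$ and Laplacian $\Delta$. We observe $y\sim N(x,I_p)$; the known noise level is scaled to one. Write $w(A)$ for the total weight of the edges leaving $A$, and $K=I-p^{-1}\one\one^\top$. For $\emptyset\ne C\ne V$, put
\[
v_C=\frac{K\one_C}{\|K\one_C\|},\qquad \spa(C)=\frac{p\,w(C)}{|C||\bar C|}=v_C^\top\Delta v_C .
\]
The admissible clusters are $\Ccal(\rho)=\{C:\spa(C)\le\rho\}$, and we always assume that this class is nonempty. Under $H_0$ the signal $x$ is constant. The two alternatives of \cite{SRS} are as follows.

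\emph{Piecewise constant $H_1^{PC}$.} The signal lies in
\[
\Xcal_{PC}(\mu,\rho)=\{a\one+bv_C:\ a\in\RR,\ |b|\ge\mu,\ C\in\Ccal(\rho)\}.
\]

\emph{Graph-structured $H_1^S$.} The signal lies in the larger set
\[
\Xcal_S(\mu,\rho)=\{x:\ |x^\top v_C|\ge\mu\text{ for some }C\in\Ccal(\rho)\}.
\]

The symbol $\bullet$ stands for either $PC$ or $S$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute unless stated otherwise.

\subsection{Distinguishability of $H_0$ and $H_1$}

The \emph{risk} of a test is the sum of its worst-case type 1 and type 2 errors. Along a sequence of problems, $H_0$ and $H_1$ are \emph{distinguishable} if the risk of some test tends to zero. A sequence $r$ is a \emph{critical SNR} if they are distinguishable for $\mu=\omega(r)$ but not for $\mu=o(r)$.

\begin{definition}
Let $X,X'$ be independent draws from a finitely supported prior on $K\Xcal_\bullet(\mu,\rho)$. Let $\Ecal_\bullet(\mu,\rho)$ be the infimum of $\EE e^{X^\top X'}$ over such priors, and set
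\[
r_\bullet(\rho)=\sup\{\mu:\Ecal_\bullet(\mu,\rho)\le2\}.
\]
\end{definition}

We will use the identity
\begin{equation}\label{eq:moments}
\EE e^{X^\top X'}=\sum_{k\ge0}\frac{\|\EE X^{\otimes k}\|^2}{k!}.
\end{equation}
It shows that $(\Ecal_\bullet-1)/\mu^2$ is nondecreasing in $\mu$, and that replacing $X$ by $KX$ cannot increase the left side. Hence any prior on $\Xcal_\bullet(\mu,\rho)$ with $\EE e^{X^\top X'}\le2$ proves $r_\bullet(\rho)\ge\mu$. The uniform prior on $\pm v_C$ gives $r_\bullet(\rho)\ge1$.

\section{Lower Bounds and Classical Results}

\subsection{The Second Moment Bound and a Sharp Converse}

Since $\EE e^{X^\top X'}$ is the second moment of the mixture likelihood ratio, the classical argument \cite{IS} shows that every test has
\begin{equation}\label{eq:risk}
\text{risk}\ \ge\ \max\Big\{1-\tfrac12\sqrt{\Ecal_\bullet-1},\ \frac1{2\Ecal_\bullet}\Big\}.
\end{equation}
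In particular, detection requires $\Ecal_\bullet\to\infty$. The converse holds after multiplying the signal by any constant above $\sqrt2$.

\begin{theorem}\label{thm:sqrt2}
For $a>\sqrt2$ and $\gamma\in(0,1)$ there is $B=B(a,\gamma)<\infty$ with the following property. For all $G,\mu,\rho$, some randomized test has type 1 error at most $B/\Ecal_\bullet(\mu,\rho)$ and type 2 error at most $\gamma$ on $\Xcal_\bullet(a\mu,\rho)$. This is false for every $a<\sqrt2$.
\end{theorem}

All proofs not given in the text are in Appendix A. The proof of Theorem \ref{thm:sqrt2} applies to an arbitrary set of Gaussian means. The factor $2$ in \cite{ZW} is optimal for their inequality on Hellinger affinities, but by Theorem \ref{thm:sqrt2} it is not optimal for distinguishability.

Monotonicity gives $\Ecal_\bullet-1\le(\mu/r_\bullet)^2$ for $\mu<r_\bullet$, and the reverse inequality for $\mu>r_\bullet$. So $r_\bullet(\rho)$ is a critical SNR, and no test has risk below $1/2$ when $\mu<r_\bullet(\rho)$. We also record the usual bound from quadratic tests.

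\begin{lemma}\label{lem:quad}
Let $\Gamma\succeq0$ and $\Gamma\one=0$. If $x^\top\Gamma x\ge1$ on $\Xcal_\bullet(1,\rho)$, then $r_\bullet(\rho)^4\le2\|\Gamma\|_F^2$, and thresholding $y^\top\Gamma y$ succeeds when $\mu^2=\omega(\|\Gamma\|_F)$.
\end{lemma}

\begin{proof}
Every prior at level $\mu$ has $\|\EE XX^\top\|_F\ge\mu^2/\|\Gamma\|_F$, so the first claim follows from the term $k=2$ of \eqref{eq:moments}. The statistic has mean $\operatorname{tr}\Gamma+x^\top\Gamma x$ and variance at most $2\|\Gamma\|_F^2+4\|\Gamma\|_F\,x^\top\Gamma x$. Apply Chebyshev's inequality.
\end{proof}

Taking twice the matrix of the GFSS for $\Gamma$ recovers \eqref{eq:gfss} as an upper bound on $r_S$, and hence on $r_{PC}$.

\subsection{Lower Bounds from Disjoint Sets}

Let $N(\rho)$ be the largest number of disjoint nonempty sets $A$ that satisfy $w(A)\le\rho|A|$ and whose sizes differ by at most a factor of two. The lower bound in \cite{SSS,SRS} asks for sets of equal size that nearly cover the graph. Neither condition is needed.

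\begin{lemma}\label{lem:lowPC}
On every graph, $r_{PC}(\rho)\gtrsim N(\rho/2)^{1/4}$.
\end{lemma}

Under $H_1^S$ a signal can also hide in small perturbations of a cluster. The perturbing sets need not be sparse cuts themselves.

\begin{lemma}\label{lem:lowS}
Let $C\in\Ccal(\rho)$ have size $s\le p/2$, and let $0<\epsilon\le1$. Let $A_1,\dots,A_N$ be disjoint, with $|A_i|\ge h\ge1$ and $|A_i|+w(A_i)/\rho\le u$. For every integer $1\le n\le N$ with $nu\le\epsilon s/8$,
\[
r_S((1+\epsilon)\rho)\gtrsim\sqrt{h/s}\,\min\{n,\sqrt n\,N^{1/4}\}.
\]
\end{lemma}

\begin{example}[Torus]\label{ex:torus}
On the unweighted $\ell\times\ell$ torus, a square of side $b<\ell$ has $w(A)/|A|=4/b$. Packing squares gives $r_{PC}(\rho)\gtrsim(\rho^2p)^{1/4}$ for $\rho\le1$.
\end{example}

\section{Cut Hierarchy Scan Statistic}

\subsection{Derivation of the CHSS}

We use the following result on tree cut sparsifiers.

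\begin{theorem}[R\"acke and Shah \cite{RS14}]\label{thm:RS}
Given a graph on $n$ vertices with cut capacity function $c$, one can compute in polynomial time a rooted tree of vertex sets with the following properties. The root is the whole set and the leaves are the singletons. The children of a node partition it, and each has at most a fixed fraction, less than one, of its size. Give the edge above a node $A$ the capacity $c(A)$. Then for every set $C$, the coloring of the leaves by $\one_C$ extends to a $0/1$ coloring of the tree whose bichromatic edges have total capacity at most $L_0\,c(C)$, where $L_0=O(\log^{3/2}n\log\log n)$.
\end{theorem}

Cut sparsity involves size as well as boundary, so we charge a set for both:
\[
\kappa_\rho(A)=|A|+w(A)/\rho .
\]
This is the cut function of $G$, rescaled by $1/\rho$, with one extra vertex joined to all the others. Applying Theorem \ref{thm:RS} to that graph gives the next lemma. From now on $L=4L_0$, with $n=p+1$, so that $L=O(\log^2p)$.

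\begin{lemma}\label{lem:atoms}
Given $\rho$, one can compute in polynomial time a laminar family $\Fcal_\rho$ of $O(p)$ nonempty subsets of $V$, including $V$, divided into $Q=O(\log^2p)$ groups, such that:
\begin{itemize}
\item[(i)] the sets in a group are disjoint, and satisfy $h\le|A|<2h$ and $u\le\kappa_\rho(A)<2u$ for numbers $1\le h\le u$ depending on the group;
\item[(ii)] for each $C\in\Ccal(\rho)$ with $|C|\le p/2$ there is $\Acal\subseteq\Fcal_\rho$ with
\[
\one_C=\sum_{A\in\Acal}\pm\one_A,\qquad\sum_{A\in\Acal}\kappa_\rho(A)\le L|C| .
\]
\end{itemize}
\end{lemma}

Call $A\in\Fcal_\rho$ \emph{light} if $\kappa_\rho(A)\le4L|A|$. To avoid choosing $\rho$, we use the grid
\[
\mathcal R=\{2^kW_{ij}:\ W_{ij}>0,\ k\in\mathbb Z,\ |k|\le\lceil\log_2p\rceil\}.
\]
For any $C$, the number $\spa(C)$ is within a factor $p$ of the heaviest weight on the boundary of $C$. Therefore $\mathcal R$ meets the interval $[\spa(C),2\spa(C)]$.

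\begin{definition}
For each $\rho'\in\mathcal R$, list the following collections $\Bcal\subseteq\Fcal_{\rho'}$: every single set, every group, and the collection of all light sets. Let $M=O(p^4)$ be the length of the whole list. Let $P_\Bcal$ be the orthogonal projection onto the span of $\{K\one_A:A\in\Bcal\}$. The CHSS is
\[
\hat c=\max_\Bcal\frac{\|P_\Bcal y\|^2-\operatorname{rank}P_\Bcal}{\sqrt{|\Bcal|}},
\]
and the CHSS test at level $\alpha$ rejects $H_0$ when $\hat c>4\log(2M/\alpha)$.
\end{definition}

\subsection{Theoretical Analysis of the CHSS}

The multiway expansion constants \cite{LOT} are
\[
\phi_j=\min\Big\{\max_{i\le j}\frac{w(A_i)}{|A_i|}:\ A_1,\dots,A_j\text{ disjoint and nonempty}\Big\}.
\]
Evaluating the Rayleigh quotient on the span of the $\one_{A_i}$ gives $\lambda_j\le2\phi_j$.

\begin{theorem}\label{thm:main}
Let $0<\alpha<1/2$ and $t=\log(p/\alpha)$. The CHSS test runs in polynomial time and has level $\alpha$. There is an absolute constant $c_1$ such that, for every graph, every $\rho$ and every $0<\epsilon\le1$, its type 2 error is at most $\alpha$ in each of the following cases.
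\begin{itemize}
\item[(a)] Under $H_1^S$, if $\mu\ge c_1\,\epsilon^{-1}t^{5/2}\,r_S((1+\epsilon)\rho)$.
\item[(b)] Under $H_1^{PC}$, if $\mu\ge c_1\,t\,N(8L\rho)^{1/4}$, or if $\mu\ge c_1\,t\,r_{PC}(16L\rho)$.
\item[(c)] Under either alternative, if
\[
\mu\ge c_1\,t^{5/2}\Big(\sum_{j=1}^p\min\{1,\rho^2/\phi_j^2\}\Big)^{1/4},
\]
where the term $j=1$ equals $1$.
\end{itemize}
\end{theorem}

Parts (a) and (b) compare the CHSS with the best possible test on the same graph, including tests that know $\rho$ and run for an unlimited time. Because $\lambda_j\le2\phi_j$ and $\rho\ge\lambda_2$, the sum in (c) is at most a constant times the sum in \eqref{eq:gfss}. One can run the CHSS and the GFSS together, each at level $\alpha/2$, to obtain the better of the two guarantees.

\begin{example}[Torus]
One of any $j$ disjoint sets has size at most $p/j$, so the isoperimetric inequality gives $\phi_j\gtrsim\sqrt{j/p}$ for $j\ge2$. In contrast, $\lambda_j\asymp j/p$. For $\rho\le1$ the sum in (c) is therefore $O(\rho^2p\log p)$, while the sum in \eqref{eq:gfss} is of order $\rho p$.
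\end{example}

Lemma \ref{lem:lowPC} and part (b) with $\alpha=1/5$ describe the critical SNR in purely combinatorial terms.

\begin{corollary}
On every graph, $N(\rho/2)^{1/4}\lesssim r_{PC}(\rho)\lesssim N(8L\rho)^{1/4}\log p$.
\end{corollary}

\section{The Limits of Efficient Tests}

We now show that the inflation of $\rho$ cannot be dropped. The hardness of sparsest cut does not settle this, since a test need not find a cut and may use $y$ as a hint.

Call a test \emph{efficient} if it is a randomized algorithm that knows $W,\rho,\mu$, can read the digits of $y$, and runs in time polynomial in the bit length of $W$. Call $(G,\rho)$ \emph{simple} if $\Ccal(\rho)=\{C,\bar C\}$ for one set $C$. For a simple instance, $r_{PC}\asymp r_S\asymp1$. The randomized exponential time hypothesis (rETH) states that, for some $\delta>0$, no randomized algorithm decides 3-SAT on $n$ variables in time $O(2^{\delta n})$.

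\begin{theorem}\label{thm:hard}
Assume rETH. There is $c>0$ such that every efficient test has risk greater than $1/2$ against $H_1^{PC}$, and hence against $H_1^S$, on arbitrarily large simple instances of each of the following kinds.
\begin{itemize}
\item[(a)] The weights are integers with $p^{O(1)}$ bits, and $\mu=cp^{1/4}$.
\item[(b)] The weights are integers of size $p^{O(1)}$, and $\mu=c(p/\log p)^{1/6}$. Here $\Ccal((1+\epsilon)\rho)=\Ccal(\rho)$ for some $\epsilon=p^{-O(1)}$.
\end{itemize}
\end{theorem}

The energy statistic $\|Ky\|^2$ ignores the graph and succeeds for $\mu=\omega(p^{1/4})$, so the gap in (a) is as large as it can be. Part (b) shows that some power of $1/\epsilon$ must appear in Theorem \ref{thm:main}(a).

\section{Specific Graph Models}

For the three models of \cite{SRS} we determine the critical SNR up to constants. In each case it is attained by a quadratic test that uses $\rho$.

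\subsection{Balanced Binary Trees}

\begin{corollary}\label{cor:tree}
On a balanced binary tree with $\rho\le1$, we have $r_{PC}\asymp r_S\asymp(\rho p)^{1/4}$.
\end{corollary}

This removes a factor $(\log p)^{1/4}$ from the upper bound in \cite{SRS}.

\subsection{Torus Graph}

\begin{corollary}\label{cor:torus}
Fix $0<\beta<1$, and let $\rho\asymp p^{-(1-\beta)/2}$ on the $\ell\times\ell$ torus. With constants depending on $\beta$,
\[
r_{PC}\asymp p^{\beta/4},\qquad r_S\asymp p^{\beta/4}(\log p)^{3/4}.
\]
\end{corollary}

The bounds in \cite{SRS} were $p^{\beta/4}$ and $p^{3/20+\beta/10}$. The extra logarithm for $H_1^S$ arises because a signal can correlate with the boundary of a cluster at all scales at once. The same exponent $3/4$ occurs in the grid matching theorem of Leighton and Shor \cite{LS}.

\subsection{Kronecker Graphs}

Fix a connected graph $H$ on $p_0\ge2$ vertices. The multiscale graph of \cite{SRS} has vertex set $V(H)^\ell$. Two vertices that differ only in coordinate $i$ are joined with $p_0^{i-\ell}$ times the corresponding weight in $H$.

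\begin{corollary}\label{cor:kron}
For $\rho\le1$, we have $r_{PC}\asymp r_S\asymp(\rho p)^{1/4}$, with constants depending on $H$.
\end{corollary}

For $\rho\asymp p_0^{2k-\ell-1}$ this is $p^{k/2\ell}$. Thus the GFSS has the optimal rate here, and it is the lower bound $p^{k/4\ell}$ of \cite{SRS} that was loose.

\section{Conclusion}

One efficient test is nearly optimal on every graph if it is compared with the critical SNR at a slightly larger sparsity. Under rETH, no efficient test is nearly optimal at the exact sparsity. Three points remain open. We do not know whether the factor $L$ in Theorem \ref{thm:main}(b) can be replaced by a constant. The powers of $\log p$ in that theorem are not claimed to be best possible. Finally, our hard instances are weighted, and we have not proved hardness for unweighted graphs.

\begin{thebibliography}{99}
\small
\bibitem{APV} P. Abdalla, G. Paouris and R. Vershynin. On the geometry of Gaussian mean shift detection. arXiv:2611.14264, 2026.
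\bibitem{ABDL} L. Addario-Berry, N. Broutin, L. Devroye and G. Lugosi. On combinatorial testing problems. \emph{Ann. Statist.} 38, 2010.
\bibitem{ACD} E. Arias-Castro, E. Cand\`es and A. Durand. Detection of an anomalous cluster in a network. \emph{Ann. Statist.} 39, 2011.
\bibitem{CIKP} C. Calabro, R. Impagliazzo, V. Kabanets and R. Paturi. The complexity of Unique $k$-SAT: an isolation lemma for $k$-CNFs. \emph{J. Comput. System Sci.} 74, 2008.
\bibitem{CPR} I. Choi, P. Patil and A. Rinaldo. On statistical-computational gaps in graph combinatorial testing problems. arXiv:2610.41995, 2026.
\bibitem{GL} O. Goldreich and L. Levin. A hard-core predicate for all one-way functions. \emph{STOC}, 1989.
\bibitem{Hir} S. Hirahara. Non-disjoint promise problems from meta-computational view of pseudorandom generator constructions. \emph{CCC}, 2020.
\bibitem{IN} R. Impagliazzo and M. Naor. Efficient cryptographic schemes provably as secure as subset sum. \emph{J. Cryptology} 9, 1996.
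\bibitem{IPZ} R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63, 2001.
\bibitem{IS} Yu. Ingster and I. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.
\bibitem{LM} B. Laurent and P. Massart. Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.} 28, 2000.
\bibitem{LOT} J. Lee, S. Oveis Gharan and L. Trevisan. Multiway spectral partitioning and higher-order Cheeger inequalities. \emph{J. ACM} 61, 2014.
\bibitem{LS} T. Leighton and P. Shor. Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. \emph{Combinatorica} 9, 1989.
\bibitem{MS} D. Matula and F. Shahrokhi. Sparsest cuts and bottlenecks in graphs. \emph{Discrete Appl. Math.} 27, 1990.
\bibitem{MNS} J. Molitierno, M. Neumann and B. Shader. Tight bounds on the algebraic connectivity of a balanced binary tree. \emph{Electron. J. Linear Algebra} 6, 2000.
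\bibitem{R02} H. R\"acke. Minimizing congestion in general networks. \emph{FOCS}, 2002.
\bibitem{RS14} H. R\"acke and C. Shah. Improved guarantees for tree cut sparsifiers. \emph{ESA}, 2014.
\bibitem{SKS1} J. Sharpnack, A. Krishnamurthy and A. Singh. Detecting activations over graphs using spanning tree wavelet bases. arXiv:1206.0937, 2012.
\bibitem{SKS2} J. Sharpnack, A. Krishnamurthy and A. Singh. Near-optimal anomaly detection in graphs using Lov\'asz extended scan statistic. arXiv:1312.3291, 2013.
\bibitem{SSS} J. Sharpnack, A. Rinaldo and A. Singh. Changepoint detection over graphs with the spectral scan statistic. \emph{AISTATS}, 2013.
\bibitem{SRS} J. Sharpnack, A. Rinaldo and A. Singh. Detecting anomalous activity on networks with the graph Fourier scan statistic. arXiv:1311.7217, 2013.
\bibitem{ZW} Z. Zheng and Y. Wang. Adaptive minimax detection of heterogeneous Gaussian blocks. arXiv:2612.47594, 2026.
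\end{thebibliography}

\appendix
\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:sqrt2}]
The first step, a separating vector for the moment tensors, is also used in \cite[Section 3.2]{ZW}. That paper mentions a test based on complex polynomials in a supplement, which we have not seen.

\emph{Step 1: polynomials.} Replace $y$ by $Ky$ and identify $\one^\perp$ with $\RR^d$. Put $\Theta=K\Xcal_\bullet(\mu,\rho)$ and $\Ecal=\Ecal_\bullet(\mu,\rho)$. Map $\theta$ to $\Phi(\theta)=(\theta^{\otimes k}/\sqrt{k!})_{k\ge0}$ in the Hilbert direct sum of the tensor powers. By \eqref{eq:moments}, the point of least norm in the closed convex hull of $\Phi(\Theta)$ has squared norm $\Ecal$. Dividing it by $\Ecal$ gives symmetric tensors $b_k$ such that
\[
\sum_k\|b_k\|^2=1/\Ecal,\qquad\sum_kF_k(\theta)\ge1\quad(\theta\in\Theta),
\]
where $F_k(\theta)=\langle b_k,\theta^{\otimes k}\rangle/\sqrt{k!}$. Regard $F_k$ as a homogeneous polynomial on $\mathbb C^d$.

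Let $\zeta=(g+ig')/\sqrt2$ with $g,g'$ independent standard Gaussian vectors. As in the Bargmann--Fock space, the monomials $\zeta^\nu$ are orthogonal with $\EE|\zeta^\nu|^2=\nu!$. It follows that
\begin{equation}\label{eq:fock}
\EE\|\nabla^jF_k(\zeta)\|_F^2=k(k-1)\cdots(k-j+1)\|b_k\|^2\le k^j\|b_k\|^2 .
\end{equation}

\emph{Step 2: the test.} Set
\[
q=a/\sqrt2>1,\qquad\tau_k=\tfrac12(1-q^{-1/2})q^{k/2},\qquad R_k=\sqrt{\log(7k+7)}+\sqrt{\log(1/\gamma)} .
\]
Draw $g'$ independently of $y$ and put $z=(y+ig')/\sqrt2$. Reject if, for some $k\ge0$,
\[
S_k(z):=\sup_{h\in\mathbb C^d,\ \|h\|\le R_k}|F_k(z+h)|\ge\tau_k .
\]

\emph{Step 3: type 1 error.} Under $H_0$, $z$ has the law of $\zeta$. Taylor's formula and \eqref{eq:fock} give
\[
(\EE S_k^2)^{1/2}\le\sum_j\frac{R_k^jk^{j/2}}{j!}\|b_k\|=e^{R_k\sqrt k}\|b_k\| .
\]
By Markov's inequality and a union bound, the error is at most $B/\Ecal$, where $B=\sup_ke^{2R_k\sqrt k}/\tau_k^2$. This is finite because $R_k\sqrt k=o(k)$.

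\emph{Step 4: type 2 error.} If the mean is $a\theta$ with $\theta\in\Theta$, then $z=q\theta+\zeta$. The numbers $(1-q^{-1/2})q^{-k/2}$ sum to one, so some $k$ has $F_k(\theta)\ge(1-q^{-1/2})q^{-k/2}$. By homogeneity, $F_k(q\theta)\ge2\tau_k$. If $k=0$, the test always rejects.

For $k\ge1$, fix $\zeta$ and consider the polynomial $f(u)=F_k(q\theta+u\zeta)$. Its maximum modulus $m$ on the unit circle is at least $|f(0)|\ge2\tau_k$. Bernstein's inequality gives $|f'|\le km$ on the circle, so $|f|\ge\tau_k$ on an arc of length $1/k$. The law of $\zeta$ is invariant under multiplication by unit complex numbers. Hence the set $\{\zeta:|F_k(q\theta+\zeta)|\ge\tau_k\}$ has probability at least $1/(2\pi k)$. By the Gaussian isoperimetric inequality, $\zeta$ lies within distance $R_k$ of this set with probability at least $1-\gamma$. On that event the test rejects.

\emph{Step 5: optimality.} Take the unweighted hypercube $\{\pm1\}^d$ and $\rho=2=\lambda_2$. Then $v_C$ must be a linear function taking two values. So the vectors $v_C$ are the $d$ orthonormal coordinate functions and their negatives. The even terms of \eqref{eq:moments} give $\Ecal_{PC}\ge(\cosh\mu^2)/d$, which diverges for $\mu^2=(1+\delta)\log d$ with $\delta>0$. A single nonzero mean among $d$ Gaussian coordinates cannot be detected at amplitude $\sqrt{b\log d}$ with $b<2$; the minimax risk tends to one \cite{IS}. If $a<\sqrt2$, choose $\delta$ with $a^2(1+\delta)<2$.
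\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lowPC}]
Let $N=N(\rho/2)$, attained by sets with sizes in $[h,2h]$. Since $r_{PC}\ge1$, we may assume $n=\lfloor\sqrt N\rfloor\ge4$. Form $n$ blocks of $n$ sets each. Choose one set uniformly from each block, let $C$ be the union, and put $X=\one_C/(2\sqrt h)$.

We have $|C|\le2hn\le p/2$, because $p\ge hn^2$. Hence $\spa(C)\le2w(C)/|C|\le\rho$ and $\|KX\|^2\ge n/8$. Each block in which two independent draws agree adds at most $1/2$ to $X^\top X'$. Therefore
\[
\EE e^{X^\top X'}\le\Big(1+\frac{e^{1/2}-1}{n}\Big)^n<2,
\]
and $r_{PC}(\rho)\ge\sqrt{n/8}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lowS}]
Form $n$ blocks of $m=\lfloor N/n\rfloor$ sets each. From each block choose a uniform set $A$ and a uniform sign. Let $X$ be the sum of the vectors $\pm\delta\one_A/\sqrt{|A|}$, where $\delta^4=\frac12\min\{1,m/n\}$. Then
\[
\EE e^{X^\top X'}=\Big(1+\frac{\cosh\delta^2-1}{m}\Big)^n\le e^{n\delta^4/m}<2 .
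\]
Let $D_+$ and $D_-$ be the unions of the chosen sets of each sign. Put $D=D_+\cup D_-$ and $C_\pm=(C\setminus D)\cup D_\pm$. An edge leaving $C_\pm$ leaves either $C$ or a chosen set. With $\eta=\epsilon/8$, this gives
\[
w(C_\pm)\le w(C)+\eta\rho s,\qquad\big||C_\pm|-s\big|\le\eta s .
\]
Since $s\le p/2$, it follows that $\spa(C_\pm)\le\rho(1+2\eta)/(1-\eta)^2\le(1+\epsilon)\rho$. Moreover,
\[
X^\top K(\one_{C_+}-\one_{C_-})\ge\|X\|_1(1-|D|/p)\ge\tfrac12\delta n\sqrt h .
\]
As $\|K\one_{C_\pm}\|\le\sqrt{2s}$, one of the two clusters satisfies $|X^\top v_{C_\pm}|\gtrsim\delta n\sqrt{h/s}$. Finally, $\delta n\gtrsim\min\{n,\sqrt n\,N^{1/4}\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:atoms}]
Add a vertex $o$ joined to every vertex with capacity $p$. Give the edge $ij$ capacity $\min\{\lfloor pW_{ij}/\rho\rfloor,\Lambda\}$, where $\Lambda=\lfloor L_0p^2\rfloor+1$. All capacities are then polynomially bounded integers. For $A\subseteq V$, the cut function satisfies $c(A)\le p\kappa_\rho(A)$. If $c(A)<\Lambda$, then no capped edge leaves $A$ and rounding loses at most $p|A|$, so $p\kappa_\rho(A)\le2c(A)$.

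Apply Theorem \ref{thm:RS}. For a tree edge $e$, let $A_e$ be the set of leaves that $e$ separates from $o$. The capacity of $e$ is $c(A_e)$. These sets form a laminar family that includes $V$. Let $\Fcal_\rho$ consist of those with $\kappa_\rho(A_e)\le Lp$.

(i) Each of the $O(\log p)$ edges between the root and $o$ gets its own group. Every other $A_e$ is a node of the tree. Sort these nodes by the dyadic ranges of $|A|$ and $\kappa_\rho(A)$. There are $O(\log^2p)$ classes. Sizes shrink geometrically down the tree, so chains within a class have bounded length. Each class therefore splits into $O(1)$ groups of disjoint sets.

(ii) We have $\kappa_\rho(C)\le2|C|$. Take the coloring from Theorem \ref{thm:RS}, in which $o$ has color $0$. Summing the changes of color along the path from $o$ to each leaf gives $\one_C=\sum\pm\one_{A_e}$, where the sum is over bichromatic edges. Their total capacity is at most $2L_0p|C|<\Lambda$. Hence $\sum\kappa_\rho(A_e)\le4L_0|C|$, and in particular all these sets belong to $\Fcal_\rho$.
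\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The running time is polynomial by Lemma \ref{lem:atoms}. Put $\tau=\log(2M/\alpha)$, so that $1\le\tau\lesssim t$. By \cite{LM}, each of the events
\[
\chi^2_d-d>2\sqrt{d\tau}+2\tau,\qquad\chi^2_d-d<-2\sqrt{d\tau}
\]
has probability at most $e^{-\tau}$. Since $P_\Bcal\one=0$ and $\operatorname{rank}P_\Bcal\le|\Bcal|$, a union bound gives level $\alpha$.

For any $x$ and any fixed $\Bcal$, with probability at least $1-2e^{-\tau}\ge1-\alpha$,
\[
\|P_\Bcal y\|^2-\operatorname{rank}P_\Bcal\ge\|P_\Bcal x\|^2-2\sqrt{2\tau}\,\|P_\Bcal x\|-2\sqrt{|\Bcal|\tau}.
\]
The right side exceeds $4\tau\sqrt{|\Bcal|}$ when $\|P_\Bcal x\|>5\sqrt\tau\,|\Bcal|^{1/4}$. Thus, if the type 2 error at $x$ exceeds $\alpha$, then
\begin{equation}\label{eq:quiet}
\|P_\Bcal x\|\le5\sqrt\tau\,|\Bcal|^{1/4}\quad\text{for every listed }\Bcal .
\end{equation}
It remains to bound $\mu$ under \eqref{eq:quiet}.

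Let $C$ be the cluster associated with $x$. Passing to the complement if necessary, assume $s=|C|\le p/2$, so that $\|K\one_C\|^2\ge s/2$. Choose $\rho'\in\mathcal R$ with $\spa(C)\le\rho'\le2\rho$. Take $\Acal\subseteq\Fcal_{\rho'}$ from Lemma \ref{lem:atoms}(ii).

\emph{Part (b).} Let $\Bcal$ be the collection of light sets. The other members of $\Acal$ have total size at most $s/4$. Dropping them leaves a vector $f$ in the span of $\{\one_A:A\in\Bcal\}$ with $\|\one_C-f\|_1\le s/4$.

Since $\Bcal$ is laminar and contains $V$, this span consists of all vectors that are constant on the cells of a partition. It therefore contains the truncation $\tilde f$ of $f$ to $[0,1]$, and
\[
\|(I-P_\Bcal)K\one_C\|^2\le\|\one_C-\tilde f\|^2\le\|\one_C-f\|_1\le s/4 .
\]
Hence $\|P_\Bcal v_C\|^2\ge1/2$, so $\|P_\Bcal x\|\ge\mu/\sqrt2$ under $H_1^{PC}$.

A light set satisfies $w(A)\le8L\rho|A|$. Each group thus contains at most $N(8L\rho)$ light sets, and $|\Bcal|\le QN(8L\rho)$. Now \eqref{eq:quiet} gives $\mu\lesssim t\,N(8L\rho)^{1/4}$. By Lemma \ref{lem:lowPC}, also $\mu\lesssim t\,r_{PC}(16L\rho)$.

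\emph{A bound used in (a) and (c).} Consider a group $\Gcal$ of $N$ sets with parameters $h,u$, and let $n=|\Acal\cap\Gcal|$. We suppress the dependence of these numbers on $\Gcal$. By Lemma \ref{lem:atoms},
\begin{equation}\label{eq:budget}
\sum_\Gcal nu/s\le L .
\end{equation}
For $A\in\Gcal$, put $\xi_A=x^\top K\one_A/\sqrt{|A|}=(P_\Gcal x)^\top\one_A/\sqrt{|A|}$. The sets are disjoint, so Bessel's inequality and \eqref{eq:quiet} give $\|\xi\|_2\le5\sqrt\tau\,N^{1/4}$. Applying \eqref{eq:quiet} to single sets gives $\|\xi\|_\infty\le5\sqrt\tau$. Expanding $\one_C$ over $\Acal$, we obtain
\begin{equation}\label{eq:sum}
\mu\le|x^\top v_C|\le10\sqrt\tau\sum_\Gcal g(n),\qquad g(n)=\sqrt{h/s}\,\min\{n,\sqrt n\,N^{1/4}\}.
\end{equation}

\emph{Part (a).} Write $r=r_S((1+\epsilon)\rho)$, and recall that $r\ge1$. Each $A\in\Gcal$ has $|A|+w(A)/\rho\le4u$. So Lemma \ref{lem:lowS} gives $g(n')\lesssim r$ for all $n'\le\min\{N,n_0\}$, where $n_0=\lfloor\epsilon s/(32u)\rfloor$. There are three cases.
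\begin{itemize}
\item If $n\le n_0$, then $g(n)\lesssim r$.
\item If $n>n_0\ge1$, then $g(n)\le(n/n_0)\,g(n_0)\lesssim r\,nu/(\epsilon s)$.
\item If $n_0=0$, then $u>\epsilon s/32$, and $g(n)\le n\sqrt{u/s}\lesssim nu/(\epsilon s)$.
\end{itemize}
By \eqref{eq:budget} and \eqref{eq:sum},
\[
\mu\lesssim\sqrt\tau\,(Q+L/\epsilon)\,r\lesssim\epsilon^{-1}t^{5/2}r .
\]

\emph{Part (c).} The sets of $\Gcal$ show that $\phi_j\le4\rho u/h$ for $j\le N$. Also $h\le u$. Hence $Nh^2/u^2\le16\Sigma$, where $\Sigma$ is the sum in (c), and
\[
g(n)\le\sqrt{nu/s}\,(Nh^2/u^2)^{1/4}\le2\sqrt{nu/s}\;\Sigma^{1/4}.
\]
The Cauchy--Schwarz inequality, \eqref{eq:budget} and \eqref{eq:sum} give $\mu\lesssim\sqrt{\tau QL}\,\Sigma^{1/4}\lesssim t^{5/2}\Sigma^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Subtracting weights from a complete graph is the device behind the NP-hardness of sparsest cut \cite{MS}. The decoding follows the standard hybrid argument with advice for inner product generators; compare \cite{IN,Hir}. We use two known results.

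First, rETH implies that there are $D,\delta>0$ for which no randomized algorithm running in time $O(2^{\delta n})$ finds the solution of every uniquely satisfiable 3-CNF with $n$ variables and at most $Dn$ clauses. This follows from the isolation lemma \cite{CIKP} and the sparsification lemma \cite{IPZ}.

Second, for $g:\{0,1\}^n\to[-1,1]$ write $\hat g(a)=\EE_r\,g(r)(-1)^{r^\top a}$. Given an oracle returning bounded unbiased estimates of $g$, the Goldreich--Levin algorithm \cite{GL} runs in time polynomial in $n/\eta$ and, with high probability, outputs a list containing every $a$ with $|\hat g(a)|\ge\eta$.

\emph{Step 1: from equations to graphs.} Suppose that a system of integer linear equations has exactly one solution $u^*\in\{0,1\}^q$. Take vertices $i$ and $i'$ for $0\le i\le q$, so that $p=2q+2$. For $z\in\RR^p$, write $d_i=z_i-z_{i'}$. Let the rows of a matrix $B$ be the linear forms
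\[
(z_i+z_{i'})-(z_0+z_{0'})\quad(1\le i\le q),\qquad\sum_{i=1}^qe_i(d_0+d_i)-2e_0d_0,
\]
with one form of the second kind for each equation $\sum_ie_iu_i=e_0$. Note that $B\one=0$.

Let $z\in\{\pm1\}^p$ satisfy $Bz=0$. If $z_0=z_{0'}$, then $z$ is constant. Otherwise every $d_i$ equals $\pm2$, and $u_i=(d_0+d_i)/(2d_0)$ is a $0/1$ solution of the system. So the nonconstant sign vectors in the kernel are exactly $\pm z^*$, where $z^*_0=1$, $z_i^*=2u_i^*-1$ and $z^*_{i'}=-z^*_i$.

Put $T=1+\max_{i,j}|(B^\top B)_{ij}|$ and $W_{ij}=T-(B^\top B)_{ij}>0$ for $i\ne j$. Then
\[
\Delta=TpK+B^\top B,\qquad\spa(C)=Tp+\|Bv_C\|^2 .
\]
With $\rho=Tp$ the instance is simple, and $v_C=\pm z^*/\sqrt p$. Every other cut has $\|B\one_C\|\ge1$, and so has sparsity at least $\rho+4/p$.

\emph{Step 2: the equations.} Take a formula as above, with solution $a\in\{0,1\}^n$. Encode each clause by requiring the sum of its literals to equal $1+u+2u'$, with new binary unknowns $u,u'$. Let $N=n^2$, and draw $r_0,\dots,r_{N-1}$ uniformly from $\{0,1\}^n$. We add binary unknowns $b_0,\dots,b_{N-1}$ in one of two ways.

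For (a), impose the single equation
\[
\sum_j2^j\,r_j^\top a=\sum_j2^jb_j+2^Nf ,
\]
and put $m=1$. For (b), impose $r_j^\top a=b_j+2f_j$ for each $j$, and add unknowns constrained to equal $b_j$ until there are $m=n\lceil\log_2n\rceil$ copies of it. The integers $f$ and $f_j$ are written with $\lceil\log_2(n+1)\rceil$ binary unknowns each.

In both cases the system can be written down without knowing $a$, and it has exactly one solution. That solution satisfies
\begin{equation}\label{eq:bit}
b_j\equiv r_j^\top a+c_j\pmod2,
\end{equation}
where the carry $c_j$ depends only on $a$ and $r_0,\dots,r_{j-1}$.

Apply Step 1. In (a) we get $p\asymp n^2$. In (b) we get $p\asymp n^3\log n$ and $T=p^{O(1)}$, and the claim about $\epsilon$ holds with $\epsilon=1/(Tp^2)$. In both cases $\mu^2\le c'n$, where $c'\to0$ as $c\to0$.

Call the $2m$ vertices representing $b_j$ \emph{block $j$}. Only $O(p/n)$ vertices lie outside the blocks. On block $j$, the signal $x=\mu z^*/\sqrt p$ equals $(2b_j-1)\theta$ for a known vector $\theta$ with $\|\theta\|^2\le\mu^2/N$. Outside the blocks its squared norm is $O(c')$.

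\emph{Step 3: hybrids.} Suppose that an efficient test $\psi$ has risk at most $1/2$ on all sufficiently large instances of the kind just built. Let $\PP_j$ be the joint law of the vectors $r_i$ and of $y$ when
\begin{itemize}
\item blocks $0,\dots,j-1$ have their true means,
\item the remaining blocks have means $\pm\theta$ with independent uniform signs, and
\item all other vertices have mean zero.
\end{itemize}
For small $c$, the law $\PP_N$ is within total variation $1/8$ of the alternative with mean $x$. The $\chi^2$ divergence of $\PP_0$ from the null with mean zero is
\[
(\cosh\|\theta\|^2)^N-1\le e^{\mu^4/(2N)}-1\le e^{c'^2/2}-1,
\]
so those two laws are also within $1/8$. Hence $\EE_N\psi-\EE_0\psi\ge1/4$. Some $j$ therefore has $\EE_{j+1}\psi-\EE_j\psi\ge\eta:=1/(4N)$.

\emph{Step 4: decoding.} Let the history $H$ consist of $r_0,\dots,r_{j-1}$ and the observations on blocks $0,\dots,j-1$. It has the same law under $\PP_j$ and $\PP_{j+1}$. Given $H$ and $r_j=r$, let $g_H(r)$ be the rejection probability under $\PP_j$ when block $j$ has mean $\theta$, minus the rejection probability when it has mean $-\theta$. We can estimate $g_H(r)$ by simulation without knowing $a$.

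By \eqref{eq:bit}, the conditional value of $\EE_{j+1}\psi-\EE_j\psi$ given $H$ is
\[
\tfrac12\EE_r\big[(2b_j-1)g_H(r)\big]=\pm\tfrac12\hat g_H(a).
\]
Thus $\EE|\hat g_H(a)|\ge2\eta$, and the event $|\hat g_H(a)|\ge\eta$ has probability at least $\eta$.

Sampling $H$ from its true law would require $a$. Instead, we sample it with pure noise on the blocks. The likelihood ratio of the true law to this one has second moment at most $e^{\mu^2}$. By the Cauchy--Schwarz inequality, the event above still has probability at least $\eta^2e^{-\mu^2}$.

For every $j$, draw $O(\eta^{-2}e^{\mu^2})$ such histories. Run the Goldreich--Levin algorithm on each $g_H$, and check every candidate against the formula. Gaussian variables need only be generated to polynomially many digits. This finds $a$ with probability at least $2/3$, in time $e^{c'n}n^{O(1)}$. That is a contradiction once $c'<\delta\log2$, a condition that does not depend on $\psi$.
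\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:tree} and \ref{cor:kron}]
In both models we show that $\lambda_j\gtrsim j/p$ for $j\ge2$, and that $N(\rho/2)\gtrsim\rho p$. The first bound, together with $\rho\ge\lambda_2$, makes the sum in \eqref{eq:gfss} $O(\rho p)$. The second gives the matching lower bound by Lemma \ref{lem:lowPC}. It is trivial if $\rho p=O(1)$, so we assume that $\rho p$ is large.

A balanced binary tree with $m$ vertices has spectral gap $\gtrsim1/m$ \cite{MNS}. Delete all edges meeting the top $i$ levels. This leaves $2^i-1$ isolated vertices and $2^i$ balanced trees of size less than $p/2^i$. Deleting edges cannot increase eigenvalues, so $\lambda_{2^{i+1}}\gtrsim2^i/p$. For the lower bound, take the subtrees rooted at the deepest level at which their size is at least $2/\rho$. Each has one boundary edge, and there are $\gtrsim\rho p$ of them.

The eigenvalues of the Kronecker graph are the sums $\sum_ip_0^{i-\ell}\nu_i$, where each $\nu_i$ is an eigenvalue of $H$. All but $p_0^i$ of them are at least $\lambda_2(H)p_0^{i+1}/p$. Fixing the first $i$ coordinates gives $p_0^i$ disjoint sets of equal size with $w(A)/|A|\lesssim p_0^i/p$. Choose $p_0^i$ to be a small constant multiple of $\rho p$.
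\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
\emph{Upper bounds.} Let $v=v_C$ with $C\in\Ccal(\rho)$. Let $\hat v(k)$ be its orthonormal Fourier coefficients, indexed by $\|k\|_\infty\le\ell/2$. Since $\one_C$ takes only the values $0$ and $1$, shifting it by $h$ steps along an axis changes at most $h\,w(C)$ entries. For $i=1,2$, it follows that
\[
\sum_k2\big(1-\cos(2\pi hk_i/\ell)\big)|\hat v(k)|^2\le h\rho .
\]
Fix $0<R\le\ell/2$ and average over $1\le h\le\lceil\ell/R\rceil$. The average of the cosine is at most $1/2$ when $|k_i|\ge R$. Therefore
\begin{equation}\label{eq:tail}
\sum_{\|k\|_\infty\ge R}|\hat v(k)|^2\le4\rho\ell/R .
\end{equation}
For $H_1^{PC}$, apply Lemma \ref{lem:quad} with twice the projection onto the frequencies $0<\|k\|_\infty<8\rho\ell$. Its rank is $O(\rho^2p)$, so $r_{PC}\lesssim p^{\beta/4}$.

For $H_1^S$, let $P_0$ project onto $0<\|k\|_\infty<\rho\ell$. For $1\le j<J=O(\log p)$, let $P_j$ project onto $2^{j-1}\rho\ell\le\|k\|_\infty<2^j\rho\ell$, so that all nonzero frequencies are covered. By \eqref{eq:tail}, $\|P_jv\|^2\le8\cdot2^{-j}$. The Cauchy--Schwarz inequality then gives $(x^\top v)^2\le x^\top\Gamma x$ for
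\[
\Gamma=8J\sum_j2^{-j}P_j .
\]
Since $P_j$ has rank $O(4^j\rho^2p)$, we have $\|\Gamma\|_F^2\lesssim J^3\rho^2p$. Apply Lemma \ref{lem:quad}.

\emph{Lower bounds.} Example \ref{ex:torus} covers $H_1^{PC}$. For $H_1^S$, pack the torus with $m\asymp\rho^2p$ square blocks of side $b=\lceil c_2/\rho\rceil$, where $c_2$ is a large constant. Identify each block with $\mathbb Z_b^2$. Let $D\subset\mathbb Z_b^2$ be the disc of radius $b/4$ about the origin, and put
\[
f(k)=b^{-2}\sum_{u\in D}e^{-2\pi i\,k^\top u/b}.
\]
This function is real and even. Comparing the sum with the integral over a disc, and using the asymptotics of the Bessel function $J_1$, gives for $k\ne0$
\[
f(k)=\frac{J_1(\pi|k|/2)}{4|k|}+O(|k|/b)=\frac{\cos(\pi|k|/2-3\pi/4)}{2\pi|k|^{3/2}}+O(|k|^{-5/2}+|k|/b).
\]
Let $R=\min\{b,m\}^{1/4}$, so that $\log R\asymp\log p$. All sums below run over $k\in\mathbb Z^2$ with $0<|k|\le R$.

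If $k_1\ge k_2\ge0$, increasing $k_1$ by one increases $|k|$ by an amount in $[1/\sqrt2,1]$. So at least one of the two corresponding cosines has absolute value above $1/2$. The error terms contribute $O(1)$ to the following sum, and hence for large $p$
\[
S:=\sum_k|k|^{-1/2}|f(k)|\gtrsim\log R .
\]
Independently in each block, draw a uniform $\sigma\in\mathbb Z_b^2$ and set
\[
X(u)=\frac\delta b\sum_k|k|^{-1/2}\operatorname{sgn}(f(k))\,e^{2\pi i\,k^\top(u-\sigma)/b}.
\]
Set $X=0$ outside the blocks. The vector $X$ is real and sums to zero on every block.

The inner product $\omega$ of two independent copies on one block satisfies
\[
\EE\omega=0,\qquad|\omega|\le\delta^2\sum_k|k|^{-1}\lesssim\delta^2R,\qquad\EE\omega^2\le\delta^4\sum_k|k|^{-2}\lesssim\delta^4\log R .
\]
Take $\delta^4=c_3/(m\log R)$ with $c_3$ small. Then $|\omega|\le1$, and $\EE e^{X^\top X'}\le(1+\EE\omega^2)^m\le2$.

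Let $C$ be the union over the blocks of the translates $D+\sigma$. Then $|C|\asymp p$ and $|C|\le p/2$. Counting edges between blocks as well, $w(C)\lesssim mb$. So $C\in\Ccal(\rho)$ if $c_2$ is large enough. Each block contributes $\delta bS$ to $X^\top\one_C$, and $|C|\le mb^2$. Therefore
\[
X^\top v_C\ge\delta\sqrt m\,S\gtrsim m^{1/4}(\log R)^{3/4}\asymp p^{\beta/4}(\log p)^{3/4}.\qedhere
\]
\end{proof}

\end{document}
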